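\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\R{\mathbb{R}}
\newcommand*\Omegabar{\overline{\Omega}}
\newcommand*\diw{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{The equation $\diw u+\langle a,u\rangle=f$ solved by a Neumann series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bousquet and Csat\'o proved that if $a\in L^q$, $q>n$, is not a gradient, then the equation $\diw u+\langle a,u\rangle=f$ on a bounded Lipschitz domain has one linear solution operator which is bounded from $L^p$ into $W^{1,p}_0$ for all $1<p\leq q$. We give a short proof of their theorem, without Fredholm theory. After a smooth finite rank correction, Bogovskii's operator solves the equation up to an error which is a contraction of $L^2$, and the Neumann series of this error converges in every $L^p$ with $1<p\le q$. The same series gives their results in higher order Sobolev and H\"older spaces.
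\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\Omega\subset\R^n$ be a bounded domain, that is, a bounded connected open set. Given a vector field $a$ and a function $f$ on $\Omega$, we look for $u:\Omega\to\R^n$ such that
\begin{equation}\label{Ea}\tag{$E_a$}
\begin{cases}
T_au:=\diw u+\langle a,u\rangle=f & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
If $a=\nabla A$, then $e^AT_au=\diw(e^Au)$, so that there is no solution unless $\int_\Omega e^Af=0$. Bousquet and Csat\'o \cite{BC} showed that for all other fields $a$, no condition on $f$ is needed. They also showed that $T_a$ then has a \emph{universal} right inverse, meaning a single operator which works in a whole scale of spaces. Our purpose is to give a simpler proof of these facts.

\subsection{The main results}

The first statement is the main theorem of \cite{BC}, together with its complement on the range of exponents; see \cite[Theorem 1 and Remark 2]{BC}.

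\begin{theorem}\label{th-main}
Let $\Omega$ be a bounded Lipschitz domain, $n<q<\infty$ and $a\in L^q(\Omega;\R^n)$. Suppose that $a\neq\nabla A$ for all $A\in W^{1,q}(\Omega)$. Then $T_a$ has a linear right inverse
\[
S_a:\bigcup_{1<p\leq q}L^p(\Omega)\to\bigcup_{1<p\leq q}W^{1,p}_0(\Omega;\R^n)
\]
which is bounded from $L^p(\Omega)$ into $W^{1,p}_0(\Omega;\R^n)$ for each $1<p\leq q$. If $a\in L^r(\Omega;\R^n)$ with $q<r<\infty$, then the same operator has this property for each $1<p\leq r$.
\end{theorem}

The second statement is \cite[Theorem 3]{BC}. As in that paper, a subscript $z$ denotes the subspace of those fields whose trace on $\partial\Omega$ is zero.

\begin{theorem}\label{th-higher}
In Theorem \ref{th-main}, suppose also that $\Omega$ is $C^2$. Then $S_a$ can be chosen so that the following hold for all integers $m\geq0$.
\begin{enumerate}
\item If $\Omega$ is $C^{m+2}$ and $a\in W^{m,r}(\Omega;\R^n)$ with $\frac n{m+1}<r<\infty$, then $S_a$ is bounded from $W^{m,p}(\Omega)$ into $W^{m+1,p}_z(\Omega;\R^n)$ for each $1<p\leq r$.
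\item If $\Omega$ is $C^{m+2,\alpha}$ and $a\in C^{m,\alpha}(\Omegabar;\R^n)$ with $0<\alpha<1$, then $S_a$ is bounded from $C^{m,\alpha}(\Omegabar)$ into $C^{m+1,\alpha}_z(\Omegabar;\R^n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Connectedness is tacit in \cite{BC}. On a Lipschitz set with several components, the obstruction above forces one to assume that $a$ is a gradient on none of them, and the theorems then apply to each component. Note also that on an interval every field is a gradient. The hypotheses thus imply $n\geq2$, and hence $q>2$.
\end{remark}

\subsection{Comparison with previous results}

Problem \eqref{Ea} was first solved by Csat\'o and Dacorogna \cite{CD}, for regular data and under a nonvanishing condition on $\operatorname{curl}a$. For smooth coefficients, Isett, Mao, Oh and Tao \cite{IMOT} have since developed a general theory of integral solution formulas for underdetermined operators. They also announce a theorem for rough coefficients, whose proof is left to a companion paper that we have not seen.

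The closest work is \cite{BC}, and we keep its starting point. A right inverse of the divergence inverts $T_a$ up to a compact error $K$, and the adjoint equation $\nabla g=ga$ has no nonzero solution, because $\ln|g|$ would be a potential for $a$. In \cite{BC}, the latter fact is proved by solving ordinary differential equations along almost every coordinate line in a cube. The right inverse is then built by the method of Bourgain and Brezis \cite[Lemma 8]{BB}. One proves a regularity lemma for the Fredholm operator $I-K$, chooses complements of its kernel and of its range which are valid for all $p$, and checks that the resulting projections and partial inverses agree for different exponents. Theorem \ref{th-higher} takes two further bootstrap arguments. A universal correction of a parametrix, by spectral decomposition, also appears in Yao's work on $\overline\partial$ \cite{Yao}.

The proof below never considers the kernel or the range of $I-K$. It uses neither the Fredholm alternative nor the open mapping theorem. There is no compatibility to check, since $S_a$ is given by a formula in which $p$ does not occur.

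\subsection{Some ideas of the proof}

As in \cite{BC}, we take the classical case $a=0$ as known. Part (i) below is due to Bogovskii \cite{Bog}; see also \cite[Theorem 4.1]{ADM}. Part (ii), which is used only for Theorem \ref{th-higher}, is \cite[Theorem 9.2 and Remark 9.3]{CDK}. We write $f_\Omega$ for the mean of $f$ over $\Omega$.

\begin{theorem}\label{th-div}
Let $\Omega$ be a bounded Lipschitz domain.
\begin{enumerate}
\item[(i)] There is a linear operator $B$ on $\bigcup_{1<p<\infty}L^p(\Omega)$, bounded from $L^p$ into $W^{1,p}_0$ for each $1<p<\infty$, such that $\diw Bf=f-f_\Omega$.
\item[(ii)] If $\Omega$ is $C^2$, one can choose $B$ so that, for all $m\geq 0$, $1<p<\infty$ and $0<\alpha<1$, it is also bounded from $W^{m,p}$ into $W^{m+1,p}_z$ when $\Omega$ is $C^{m+2}$, and from $C^{m,\alpha}$ into $C^{m+1,\alpha}_z$ when $\Omega$ is $C^{m+2,\alpha}$.
\end{enumerate}
\end{theorem}

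The idea is to modify $B$ before inverting anything. Morrey's inequality, applied to $\ln(g^2+\varepsilon)$, shows that $T_a(C_c^\infty)$ is dense in $L^2$. We can therefore add to $B$ a smooth finite rank operator $F$ which makes the error $R=I-T_a(B+F)$ small on $L^2$. We then set
\begin{equation}\label{formula}
S_a=(B+F)\sum_{j=0}^\infty R^j.
\end{equation}
The operator $R$ need not be small on $L^p$. However, a fixed power of $R$ maps $L^p$ into $L^2$ and $L^2$ into $L^p$, and this is enough for convergence.

The devices that we combine are classical. Splitting a compact operator into a finite rank part and a small part is Schmidt's method for integral equations \cite{Schmidt}, and passing to a power is the method of iterated kernels. Estimates on a regularized logarithm are familiar from Moser's Harnack inequality \cite{Moser} and from the strong maximum principle \cite{BP}. For related uniqueness results on $\nabla g=ga$ and $|\nabla g|\leq V|g|$, see \cite{LNP,CPZ}. For Theorem \ref{th-higher} we iterate Ehrling's inequality, as is done with two-norm inequalities in ergodic theory \cite{ITM}.

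\subsection{Plan of the paper}

Section 2 contains the whole proof of Theorem \ref{th-main}. In Section 3 we sum the same series in stronger norms and obtain Theorem \ref{th-higher}. The product estimate needed there is proved in the Appendix.

\section{Construction of $S_a$ in Lebesgue spaces}

Let $\Omega$, $q$ and $a$ be as in Theorem \ref{th-main}. We use two textbook facts about bounded Lipschitz domains \cite{AF}. The first is the Rellich--Kondrachov theorem: for $l\geq1$, $1\leq p<\infty$ and $1\leq t\leq\infty$,
\begin{equation}\label{RK}
W^{l,p}(\Omega)\subset L^t(\Omega)\ \text{ compactly if }\ \frac1t>\frac1p-\frac ln.
\end{equation}
The second is Morrey's inequality: if $w\in W^{1,1}(\Omega)$ and $\nabla w\in L^q$, then $w$ is bounded and
\begin{equation}\label{Morrey}
\esssup_\Omega w-\essinf_\Omega w\leq C(\Omega,q)\|\nabla w\|_{L^q}.
\end{equation}
(It is usually stated for $w\in W^{1,q}$; apply that version to the truncations of $w$.)

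The assumption that $a$ is not a gradient enters only through the following lemma.

\begin{lemma}\label{lm-dense}
The space $T_a\big(C_c^\infty(\Omega;\R^n)\big)$ is dense in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
This space lies in $L^q\subset L^2$. Let $g\in L^2$ be orthogonal to it. Then $\nabla g=ga\in L^1$ in the sense of distributions, so $g\in W^{1,1}$. For $\varepsilon>0$, the chain rule gives
\[
w_\varepsilon:=\tfrac12\ln(g^2+\varepsilon)\in W^{1,1},\qquad
\nabla w_\varepsilon=\frac{g^2}{g^2+\varepsilon}\,a.
\]
Since $|\nabla w_\varepsilon|\leq|a|$, inequality \eqref{Morrey} yields a constant $M$, independent of $\varepsilon$, such that
\[
\esssup_\Omega\,(g^2+\varepsilon)\leq M\essinf_\Omega\,(g^2+\varepsilon).
\]
Suppose that $g\not\equiv0$. Letting $\varepsilon\to0$, we see that $|g|$ lies a.e.\ between two positive constants. Hence $w_\varepsilon\to\ln|g|$ in $L^\infty$ and $\nabla w_\varepsilon\to a$ in $L^q$. Thus $\ln|g|\in W^{1,q}$ and $a=\nabla\ln|g|$, which is excluded.
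\end{proof}

The assumption $q>n$ also gives a fixed gain of integrability, namely
\[
\delta:=\frac1n-\frac1q>0.
\]

\begin{lemma}\label{lm-gain}
If $p,s\in(1,q]$ and $\frac1p-\frac1s<\delta$, then $u\mapsto\langle a,u\rangle$ is compact from $W^{1,p}(\Omega;\R^n)$ into $L^s(\Omega)$.
\end{lemma}

\begin{proof}
Define $t\in(1,\infty]$ by $\frac1t=\frac1s-\frac1q$. Then $\frac1t>\frac1p-\frac1n$, so \eqref{RK} applies, and $\|\langle a,u\rangle\|_{L^s}\leq\|a\|_{L^q}\|u\|_{L^t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
\textit{Step 1: a small error on $L^2$.} With $B$ as in Theorem \ref{th-div}, we have
\[
T_aB=I-K,\qquad\text{where }Kf=f_\Omega-\langle a,Bf\rangle.
\]
By Lemma \ref{lm-gain}, $K$ is compact on the Hilbert space $L^2$. It is therefore within $\frac14$, in operator norm, of a finite rank operator $f\mapsto\sum_{i=1}^N(\int_\Omega fh_i)\,g_i$ with $g_i,h_i\in L^2$. We approximate in $L^2$ each $h_i$ by some $\psi_i\in C_c^\infty(\Omega)$ and, by Lemma \ref{lm-dense}, each $g_i$ by some $T_a\varphi_i$ with $\varphi_i\in C_c^\infty(\Omega;\R^n)$. Set
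\[
Ff=\sum_{i=1}^N\Big(\int_\Omega f\psi_i\Big)\varphi_i,\qquad R=K-T_aF.
\]
If the approximations are close enough, then
\begin{equation}\label{small}
T_a(B+F)=I-R\qquad\text{and}\qquad\|R\|_{L^2\to L^2}\leq\tfrac12.
\end{equation}
The operators $B$, $F$, $R$ are defined, and the identity holds, on all of $\bigcup_{1<p\leq q}L^p$.

\smallskip
\textit{Step 2: convergence in $L^p$.} The operator $T_aF$ is bounded from $L^1$ into $L^q$. So by Lemma \ref{lm-gain}, $R:L^p\to L^s$ is bounded whenever $p,s\in(1,q]$ and $\frac1p-\frac1s<\delta$. Fix an integer $k>1/\delta$. For \emph{arbitrary} $p,s\in(1,q]$, one can go from $\frac1p$ to $\frac1s$ in $k$ equal steps of length less than $\delta$, and thus $R^k:L^p\to L^s$ is bounded. It follows that for $1<p\leq q$ and $j\geq0$,
\begin{equation}\label{decay}
\|R^{j+2k}\|_{L^p\to L^p}\leq\|R^k\|_{L^2\to L^p}\;2^{-j}\;\|R^k\|_{L^p\to L^2}.
\end{equation}
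Hence $\sum_jR^j$ converges in the operator norm of $L^p$, and \eqref{formula} defines a bounded operator from $L^p$ into $W^{1,p}_0$. The field $S_af$ does not depend on $p$, because $\sum_jR^jf$ is always the limit in $L^1$ of the same partial sums. By \eqref{small},
\[
T_aS_a=(I-R)\sum_{j=0}^\infty R^j=I.
\]
Finally, if $a\in L^r$ with $q<r<\infty$, we keep the same $B$ and $F$, and apply Lemma \ref{lm-gain} and Step 2 with $r$ in place of $q$.
\end{proof}

\section{Universal property in Sobolev and H\"older spaces}

We now suppose that $\Omega$ is $C^2$, and carry out the construction of Section 2 with the operator $B$ of Theorem \ref{th-div} (ii). This fixes $F$, $R$ and $S_a$ once and for all. One lemma handles both scales.

\begin{lemma}\label{lm-transfer}
Let $Y$ be a Banach space continuously embedded in $L^s(\Omega)$ for some $1<s\leq q$. If $R$ maps $Y$ compactly into itself, then there is a constant $C$ such that
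\[
\sum_{j=0}^\infty\|R^jf\|_Y\leq C\|f\|_Y\qquad\text{for all }f\in Y.
\]
\end{lemma}

\begin{proof}
We start from Ehrling's inequality: for some $C_1$ and all $f\in Y$,
\begin{equation}\label{Ehrling}
\|Rf\|_Y\leq\tfrac12\|f\|_Y+C_1\|Rf\|_{L^s}.
\end{equation}
If it failed, there would be unit vectors $f_l\in Y$ with $\|Rf_l\|_Y>\frac12+l\|Rf_l\|_{L^s}$. A subsequence of $(Rf_l)$ would converge in $Y$ to some $h$ with $\|h\|_Y\geq\frac12$ and $\|h\|_{L^s}=0$, which is impossible.

Let $\sigma_J=\sum_{j=0}^J\|R^jf\|_Y$. Adding up \eqref{Ehrling} for $f,Rf,\dots,R^{J-1}f$, we get
\[
\sigma_J\leq\|f\|_Y+\tfrac12\sigma_J+C_1\sum_{j=1}^\infty\|R^jf\|_{L^s}.
\]
By \eqref{decay}, the last sum is at most a constant times $\|f\|_Y$. This bounds $\sigma_J$ by $C\|f\|_Y$, uniformly in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-higher}]
Let $(X,Y)$ be $(W^{m+1,p}_z,W^{m,p})$ in the first case and $(C^{m+1,\alpha}_z,C^{m,\alpha})$ in the second. The map $u\mapsto\langle a,u\rangle$ is compact from $X$ into $Y$. In the first case this is Lemma \ref{lm-product} below. In the second, it holds because $C^{m,\alpha}(\Omegabar)$ is a Banach algebra in which $C^{m+1,\alpha}(\Omegabar)$ embeds compactly.

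Both $B$ and $F$ are bounded from $Y$ into $X$, and $F$ has finite rank. Hence $K$ and $T_aF$ are compact on $Y$, and so is $R$. By Lemma \ref{lm-transfer}, the operator $\sum_jR^j$ is bounded on $Y$. Formula \eqref{formula} then shows that $S_a$ is bounded from $Y$ into $X$.
\end{proof}

\section{Appendix: compactness of multiplication}

\begin{lemma}\label{lm-product}
Let $\Omega$ be a bounded Lipschitz domain, $m\geq0$, $1<p\leq r<\infty$ and $r>\frac n{m+1}$. If $a\in W^{m,r}(\Omega;\R^n)$, then $u\mapsto\langle a,u\rangle$ is compact from $W^{m+1,p}(\Omega;\R^n)$ into $W^{m,p}(\Omega)$.
\end{lemma}

\begin{proof}
By the Leibniz rule for $u\in C^\infty(\Omegabar;\R^n)$ and the density of such fields, it suffices to show that $u\mapsto\langle\partial^\beta a,\partial^\gamma u\rangle$ is compact from $W^{m+1,p}$ into $L^p$ whenever $|\beta|+|\gamma|\leq m$. Let $i=|\beta|$. The number $\frac1r-\frac{m-i}n$ is at most $\frac1p$ and is less than $\frac{i+1}n$. We can thus choose $s\in[p,\infty)$ with
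\[
\frac1r-\frac{m-i}n\leq\frac1s<\frac{i+1}n.
\]
The first inequality and the Sobolev embedding give $\partial^\beta a\in W^{m-i,r}\subset L^s$. Define $t\in(p,\infty]$ by $\frac1t=\frac1p-\frac1s$. The operator $\partial^\gamma$ is bounded from $W^{m+1,p}$ into $W^{i+1,p}$, which embeds compactly in $L^t$ by the second inequality and \eqref{RK}. H\"older's inequality concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} G. Acosta, R. G. Dur\'an and M. A. Muschietti, Solutions of the divergence operator on John domains, \textit{Adv. Math.} 206 (2006), 373--401.

\bibitem{AF} R. A. Adams and J. J. F. Fournier, \textit{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{Bog} M. E. Bogovskii, Solution of the first boundary value problem for an equation of continuity of an incompressible medium, \textit{Dokl. Akad. Nauk SSSR} 248 (1979), 1037--1040.

\bibitem{BB} J. Bourgain and H. Brezis, On the equation $\diw Y=f$ and application to control of phases, \textit{J. Amer. Math. Soc.} 16 (2003), 393--426.

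\bibitem{BC} P. Bousquet and G. Csat\'o, The equation $\diw u+\langle a,u\rangle=f$, arXiv:1901.05783 (2019).

\bibitem{BP} H. Brezis and A. C. Ponce, Remarks on the strong maximum principle, \textit{Differential Integral Equations} 16 (2003), 1--12.

\bibitem{CPZ} A. Coffman, Y. Pan and Y. Zhang, Unique continuation for a gradient inequality with $L^n$ potential, arXiv:2402.15503.

\bibitem{CD} G. Csat\'o and B. Dacorogna, A Dirichlet problem involving the divergence operator, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 829--848.

\bibitem{CDK} G. Csat\'o, B. Dacorogna and O. Kneuss, \textit{The Pullback Equation for Differential Forms}, Birkh\"auser, 2012.

\bibitem{ITM} C. T. Ionescu Tulcea and G. Marinescu, Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues, \textit{Ann. of Math.} 52 (1950), 140--147.

\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao, Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory, arXiv:2509.04617.

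\bibitem{LNP} J. Lankeit, P. Neff and D. Pauly, Unique continuation for first-order systems with integrable coefficients and applications to elasticity and plasticity, \textit{C. R. Acad. Sci. Paris, Ser. I} 351 (2013), 247--250.

\bibitem{Moser} J. Moser, On Harnack's theorem for elliptic differential equations, \textit{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\bibitem{Schmidt} E. Schmidt, Zur Theorie der linearen und nichtlinearen Integralgleichungen II, \textit{Math. Ann.} 64 (1907), 161--174.

\bibitem{Yao} L. Yao, A universal $\overline\partial$ solution operator on nonsmooth strongly pseudoconvex domains, arXiv:2412.20312.

\end{thebibliography}

\end{document}
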